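\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ww}{\mathcal{W}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\vartriangle}}

\begin{document}

\title[Property (T), amenability and median spaces]{Property (T), amenability and equivariant embeddings in median spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the median characterization of property (T) due to Chatterji, Dru\c{t}u and Haglund. Bounded orbits are replaced by invariant convex sets of finite length, with a linear estimate, and the group may be any topological group. The proof uses a duality theorem valid for all complete median spaces.

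We then determine when the square root in their construction of median actions can be avoided. A locally compact second countable group is amenable if and only if each of its continuous isometric actions on a subset of a median space extends to a median space. The same holds with $L^p$-spaces, $p\neq2$. In particular, we answer negatively a question of Cornulier, Stalder and Valette, including the case of left invariant metrics on free groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{Median spaces and their walls}

In a metric space $(X,d)$, the \emph{interval} $I(a,b)$ consists of the points $x$ with $d(a,x)+d(x,b)=d(a,b)$. The space is \emph{median} if the three intervals spanned by any triple $a,b,c$ share exactly one point $m(a,b,c)$. Real trees, vertex sets of CAT(0) cube complexes, measure algebras and $L^1$-spaces are median. A metric space isometric to a subset of a median space is \emph{submedian}. All $L^p$-spaces in this paper are real.

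Chatterji, Dru\c{t}u and Haglund \cite[Theorem 1.1]{CDH} attach a median space $\mm(X)$ to each space with measured walls $X$. They also construct a canonical measure $\mu$ on the convex walls of each median space. Composing the two constructions embeds a median space $X$ in $\mm(X)$. Fioravanti \cite[Theorem A]{Fio} proved that this embedding is onto when $X$ is complete and locally convex, a hypothesis which excludes $L^1([0,1])$. We show that local convexity is not needed.

\begin{thm}\label{dual}
Every median space $X$ is dense in $\mm(X)$. If $X$ is complete, then the canonical map from $X$ to the metric quotient of $\mm(X)$ is a surjective isometry.
\end{thm}

\subsection{Property (T) and invariant convex sets}

The main theorem of \cite{CDH} concerns a locally compact second countable group $G$. It states that $G$ has property (T) if and only if its continuous isometric actions on median spaces have bounded orbits, and that $G$ has the Haagerup property if and only if one such action is proper. Theorem \ref{dual} gives a stronger conclusion in the first statement.

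\begin{defn}
For a finite subset $F$ of a median space, let $\ww(F)$ be the set of walls separating two points of $F$. The \emph{length} of a subset $Q$ is
$$\ell(Q)=\sup\{\mu(\ww(F))\;;\;F\subset Q\text{ finite}\}.$$
\end{defn}

For a subtree of a real tree this is the total length, and in a cube complex it counts the hyperplanes crossing $Q$. It is at least the diameter of $Q$. A bounded orbit can have infinite length and even an unbounded convex hull, as the unit vectors of $\ell^1$ show.

\begin{thm}\label{T}
Let $G$ be a topological group.
\begin{enumerate}
\item The group $G$ has property (T) if and only if there are a compact set $K\subset G$ and $C>0$ with the following property. For every continuous isometric action of $G$ on a complete median space $X$ and every $x\in X$, there is a non-empty closed convex $G$-invariant set $Q\subset X$ with
$$d(x,Q)+\ell(Q)\le C\max_{k\in K}d(x,kx).$$
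If $(K,\kappa)$ is a Kazhdan pair with $K$ compact, one can take $C=4/\kappa^2$.
\item If $G$ has property (T), then every continuous isometric action of $G$ on a complete connected median space with compact intervals has a fixed point.
\end{enumerate}
\end{thm}

Some uniformity is necessary in (1), since there are uncountable discrete groups without property (T) all of whose isometric actions are bounded \cite{Cor}. Boundedness was previously upgraded to an invariant cube for CAT(0) cube complexes \cite{Ger}. It was upgraded to a fixed point for $L^1$-spaces \cite{BGM}, and for complete connected median spaces of finite rank (\cite{Bow}, \cite[Theorem 3.7]{Zei}). Complete median spaces of finite rank have compact intervals, and so do proper median spaces of any rank \cite{Fio}. The recent preprint \cite{CM} also treats actions on median spaces; we have not been able to consult its text.

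\subsection{Amenability, kernels and actions on $L^p$-spaces}

A \emph{kernel of type $1$} is the pull-back of the distance of an $L^1$-space, or equivalently of a median space. The actions needed for the main theorem of \cite{CDH} come from \cite[Theorem 6.25]{CDH}, which builds on work of Robertson and Steger \cite{RS}. Given a continuous left invariant kernel $\psi$ of type $1$ on $G$, that theorem yields an action on a median space with
$$d(gx,g'x)=\sqrt{\psi(g,g')}.$$
The square root does not affect boundedness or properness, but it changes the geometry of the orbit.

Whether it can be removed has remained open. Cornulier, Stalder and Valette removed it for amenable groups acting on countable sets \cite[Proposition 2.8]{CSV}. They observed that a general argument proposed in \cite{CMV} is erroneous, and recorded the problem as unsolved even for kernels on a free group \cite[Remark 2.9]{CSV}. Our principal result settles it.

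We say that an action of $G$ on a metric space $X$ \emph{extends} to a space $M$ if there are a continuous isometric action of $G$ on $M$ and an equivariant isometric embedding $X\to M$.

\begin{thm}\label{amen}
Let $G$ be a locally compact second countable group, and let $1\le p<\infty$, $p\ne2$. The following are equivalent.
\begin{enumerate}
\item The group $G$ is amenable.
\item Every continuous isometric action of $G$ on a submedian space extends to some median space.
\item Every continuous isometric action of $G$ on a subset of an $L^p$-space extends to some $L^p$-space.
\end{enumerate}
Moreover, (1) implies (2) and (3) for every topological group.
\end{thm}

For $p=2$, statement (3) holds for every group. In the presence of a free subgroup the failure of (2) occurs on a single orbit, and it can persist at large scale.

\begin{thm}\label{free}
\begin{enumerate}
\item Let $\Gamma$ be a countable group containing a non-abelian free group. There is a left invariant metric $\psi$ of type $1$ on $\Gamma$ which is not of the form $d(gy,g'y)$ for any isometric action of $\Gamma$ on a median space. If $\Gamma$ is free of finite rank, $\psi$ can be chosen bi-Lipschitz equivalent to the word metric.
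\item There are a free group $\Gamma$ of finite rank, a left invariant metric $\psi$ of type $1$ on $\Gamma$ bi-Lipschitz equivalent to the word metric, and $\eta>0$, with the following property. No isometric action of $\Gamma$ on a median space has a point $y$ and a constant $C$ such that
$$|d(y,gy)-\psi(1,g)|\le\eta\,\psi(1,g)+C\qquad\text{for all }g\in\Gamma.$$
\end{enumerate}
\end{thm}

The counterexamples rest on the fact that a metric sees only pairs of points, whereas a measure on walls sees all finite configurations. We encode a point of a compact $G$-space $Z$ by random bits subject to equations. The bits occurring in any two equations reveal nothing about the point, which makes the associated metric invariant. An invariant measure on walls would, however, decode to an invariant probability measure on $Z$.

The encoding uses additive secret sharing and masking. These devices are borrowed from cryptography, in particular from zero-knowledge probabilistically checkable proofs \cite{KPT} and private circuits \cite{ISW}. A characterization of amenability by a different extension property, concerning random orders, is due to Alpeev \cite{Alp}.

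\subsection{Open questions}

Our methods leave two problems unsolved.

\begin{quest}
Is every left invariant kernel of type $1$ on a countable group bi-Lipschitz equivalent to one induced by an action on a median space?
\end{quest}

\begin{quest}
Does the first assertion of Theorem \ref{free}(1) hold for non-amenable groups without free subgroups? For such groups our counterexample has many orbits.
\end{quest}

\subsection{Plan of the paper}

Section \ref{s:dual} collects the facts we use about median spaces and proves Theorem \ref{dual}. Section \ref{s:T} deduces Theorem \ref{T}. The two directions of Theorem \ref{amen} occupy Sections \ref{s:amen} and \ref{s:nonamen}, which do not use Theorems \ref{dual} and \ref{T}. Section \ref{s:free} proves Theorem \ref{free}.

\section{A median space is dense in its medianization.}\label{s:dual}

\subsection{Preliminaries.}

Let $X$ be a median space. A subset is \emph{convex} if it contains the interval between any two of its points. A \emph{half-space} is a convex set $h$ with convex complement, and $\{h,h^c\}$ is then a \emph{wall}. We write $\ww$ for the set of walls and $\ww(x|y)$ for the set of walls separating $x$ from $y$. We use the following facts.

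\begin{itemize}
\item[(M1)] There is a measure $\mu$ on the $\sigma$-algebra generated by the sets $\ww(x|y)$, invariant under all isometries, with $\mu(\ww(x|y))=d(x,y)$ \cite[Theorem 5.1]{CDH}. It is constructed as an outer measure, so each set of finite measure is covered by countably many sets $\ww(x|y)$.
\item[(M2)] One has $\ww(x|z)=\ww(x|y)\sd\ww(y|z)$, and this is a disjoint union if $y\in I(x,z)$. Moreover \cite[Section 5]{CDH},
$$\ww(y|z)\cap\ww(a|b)=\ww\big(m(y,a,b)\,|\,m(z,a,b)\big).$$
\item[(M3)] A finite set is contained in a finite set stable under $m$. In a median space, finitely many pairwise intersecting convex sets have a common point (Helly's theorem). See \cite[\S2]{Rol}.
\item[(M4)] A non-empty closed convex subset of a complete median space is a $1$-Lipschitz retract \cite[Lemma 2.13]{CDH}. An ultralimit of a sequence of median spaces is a complete median space, by \cite[Corollary 2.15 and Lemma 2.20]{CDH}.
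\end{itemize}

An \emph{admissible section} is a set $\sigma$ of half-spaces which contains exactly one side of each wall, and which contains $h'$ whenever $h\in\sigma$ and $h\subset h'$. Any two members of $\sigma$ intersect. Fix $x\in X$, and let $D_\sigma$ be the set of walls whose side in $\sigma$ does not contain $x$. The space $\mm(X)$ consists of the admissible sections for which $D_\sigma$ is measurable of finite measure, with the pseudo-distance $\mu(D_\sigma\sd D_{\sigma'})$. A point $y\in X$ corresponds to the set $\sigma_y$ of half-spaces containing it, and $D_{\sigma_y}=\ww(x|y)$.

\subsection{Approximating an admissible section.}

\begin{proof}[Proof of Theorem \ref{dual}]
Let $\sigma\in\mm(X)$, $D=D_\sigma$ and $\varepsilon>0$. By (M1) there is a finite set $F\ni x$ with $\mu(D\setminus\ww(F))<\varepsilon$.

Identify $\ww(F)$ with the set of half-spaces which meet $F$ and do not contain $x$. This is a closed subset of $\{0,1\}^X$, hence compact, and the traces on it of the sets $\ww(y|z)$ are open and closed. Consider the measurable subsets of $\ww(F)$ which, together with their complements, can be approximated in measure from inside by measurable compact sets. They form a $\sigma$-algebra containing these traces. So there are measurable compact sets $K_1\subset\ww(F)\cap D$ and $K_0\subset\ww(F)\setminus D$ with
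$$\mu\big(\ww(F)\setminus(K_0\cup K_1)\big)<\varepsilon.$$

The family $K=K_1\cup\{h^c\;;\;h\in K_0\}$ is compact and contained in $\sigma$, and each of its members meets $F$. The open sets $\{(h,h')\;;\;y\in h\cap h'\}$, $y\in X$, cover $K\times K$. Hence there is a finite set $N\subset X$ such that any two members of $K$ meet inside $N$. By (M3) we may assume that $N$ contains $F$ and is stable under $m$.

Let $\widehat F$ be the convex hull of $F$. The sets $\widehat F\cap N$ and $h\cap N$, $h\in K$, form a finite family of pairwise intersecting convex subsets of $N$. Let $y$ be a common point. Since $y\in\widehat F$, we have $\ww(x|y)\subset\ww(F)$. Since $y$ lies in each member of $K$, the set $\ww(x|y)$ contains $K_1$ and misses $K_0$. Thus $\mu(\ww(x|y)\sd D)<2\varepsilon$.

This proves density. The second statement follows because a complete subspace of a metric space is closed.
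\end{proof}

\section{Convex sets of finite length and property (T).}\label{s:T}

\subsection{Majority sets.}

Let $X$ be a complete median space with base point $x$. For $y\in X$ put $\chi_y=\one_{\ww(x|y)}\in L^2(\ww,\mu)$, so that $\|\chi_y-\chi_z\|_2^2=d(y,z)$. For an isometry $g$ of $X$ and $f\in L^2(\ww,\mu)$ set
$$(g\cdot f)(w)=\begin{cases}1-f(g^{-1}w)&\text{if }w\in\ww(x|gx),\\ f(g^{-1}w)&\text{otherwise.}\end{cases}$$
By (M1) and (M2) this is an action by affine isometries, and $g\cdot\chi_y=\chi_{gy}$. Let $\cC_X$ be the closed convex hull, in the linear sense, of the functions $\chi_y$. Its elements take values in $[0,1]$. For $f\in\cC_X$ define
$$Q_f=\{y\in X\;;\;|\chi_y-f|\le\tfrac12\text{ almost everywhere}\}.$$

\begin{lem}\label{major}
The set $Q_f$ is non-empty, closed and convex, and $gQ_f=Q_{g\cdot f}$. If $y,z\in Q_f$, then $f=\frac12$ almost everywhere on $\ww(y|z)$. Moreover
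$$d(x,Q_f)+\ell(Q_f)\le4\|f\|_2^2.$$
\end{lem}

\begin{proof}
Closedness, equivariance and the assertion about $\ww(y|z)$ follow from the definitions. If $y\in I(a,b)$, then $\chi_y(w)\in\{\chi_a(w),\chi_b(w)\}$ for every wall $w$, so $Q_f$ is convex.

Choose finitely supported probability measures $\nu_n$ on $X$ such that $f_n=\int\chi_y\,d\nu_n(y)$ tends to $f$ almost everywhere. If $h$ is the side of $w$ not containing $x$, then $f_n(w)=\nu_n(h)$. Put
$$\sigma=\{h\not\ni x\;;\;\liminf\nu_n(h)>\tfrac12\}\cup\{h\ni x\;;\;\limsup\nu_n(h)\ge\tfrac12\}.$$
This set contains exactly one side of each wall and is stable under enlarging half-spaces. The set $D_\sigma=\{\liminf f_n>\frac12\}$ is measurable and agrees almost everywhere with $\{f>\frac12\}$, so it has finite measure.

By Theorem \ref{dual} there is $q\in X$ with $\chi_q=\one_{\{f>1/2\}}$ almost everywhere. Then $q\in Q_f$ and $d(x,q)=\mu\{f>\frac12\}$. Finally $\ell(Q_f)\le\mu\{f=\frac12\}$, and $\mu\{f\ge\frac12\}\le4\|f\|_2^2$.
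\end{proof}

\begin{prop}\label{fix}
A group $G$ acting isometrically with bounded orbits on a complete median space $X$ preserves a non-empty closed convex set of finite length. If $X$ is connected and has compact intervals, then $G$ fixes a point.
\end{prop}

\begin{proof}
The circumcentre $f$ of the bounded set $\{\chi_{gx}\;;\;g\in G\}$ is fixed by $G$ and lies in the closed convex hull of this set. So $Q=Q_f$ proves the first assertion.

Assume now that $X$ is connected with compact intervals. Given $\delta>0$, choose a finite set $F\subset Q$ with $\mu(\ww(F))>\ell(Q)-\delta$. For $y,z\in Q$, (M2) gives
$$d(y,z)\le\delta+\sum_{a,b\in F}d\big(m(y,a,b),m(z,a,b)\big).$$
Hence $Q$ is totally bounded, and therefore compact. By Zorn's lemma it contains a minimal non-empty closed convex invariant set, which is connected by (M4). Replace $X$ by this set, choose a new base point $x$ in it, and suppose that it has more than one point.

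The isometry group of $X$ is now compact, so it preserves a probability measure $\nu$ of full support. The function $f=\int\chi_y\,d\nu(y)$ is fixed by $G$, and $Q_f=X$ by minimality. Thus $f=\frac12$ almost everywhere on each $\ww(a|b)$.

Fix $y\in X$. For small $\delta$ the closed ball $B$ of radius $\delta$ about $y$ has measure $t\in(0,1)$. Write $f=tf'+(1-t)f''$, where $f'$ and $f''$ are the averages of $\chi$ over $B$ and over its complement. As $\|f'-\chi_y\|_2^2\le\delta$, we have $|f'-\chi_y|<\frac12$ outside a set of measure at most $4\delta$. Where this inequality holds and $f=\frac12$, we have $|f''-\chi_y|>\frac12$. So any point $y_\delta\in Q_{f''}$ satisfies
$$\mu\big(\ww(a|b)\setminus\ww(y|y_\delta)\big)\le4\delta\qquad\text{for all }a,b\in X.$$
Let $y^*$ be an accumulation point of $y_\delta$ as $\delta\to0$. Then $\ww(y|y^*)$ contains each $\ww(a|b)$ up to a null set.

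Work modulo null sets. The set $\Theta=\ww(y|y^*)$ does not depend on $y$, and $\ww(x|y^*)=\Theta\setminus\ww(x|y)$. The sets $\ww(x|y)$ are also stable under intersection, by (M2). They therefore form a group under symmetric difference. This makes $X$ a compact connected group of exponent $2$. The continuous characters of such a group take values in $\{\pm1\}$, so they are trivial. Since they separate points, $X$ is a point, a contradiction.
\end{proof}

\begin{rem}
Neither hypothesis of the fixed point statement can be dropped. The group $\Z/2\Z$ acts without fixed point on a two-point space, and by complementation on the measure algebra of $[0,1]$.
\end{rem}

\subsection{Groups with property (T).}

Passing from walls to an affine action on a Hilbert space goes back to \cite{NR} in the discrete case. Lemma \ref{major} provides the way back.

\begin{proof}[Proof of Theorem \ref{T}]
Let $(K,\kappa)$ be a Kazhdan pair with $K$ compact, and let $G$ act continuously on $X$. The closed linear span $E$ of the functions $\chi_{gx}$ is also their closed affine span, since $\chi_x=0$. So $G$ acts continuously on $E$ by affine isometries. Let $\pi$ be the linear part.

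By Delorme's theorem, valid for all topological groups \cite[Theorem 2.12.4]{BHV}, this action has bounded orbits. Statement (2) now follows from Proposition \ref{fix}.

Let $f\in E\cap\cC_X$ be the circumcentre of the orbit of $0$. Then $\chi_{gx}=f-\pi(g)f$. A $\pi$-invariant vector of $E$ is orthogonal to all these functions, so it is zero. Consequently
$$\kappa^2\|f\|_2^2\le\max_{k\in K}\|f-\pi(k)f\|_2^2=\max_{k\in K}d(x,kx),$$
and $Q=Q_f$ satisfies the estimate in (1) by Lemma \ref{major}.

Conversely, suppose that the estimate holds for $K$ and $C$. Let $\pi$ be a unitary representation with a unit vector $v$ such that $\|\pi(k)v-v\|\le1/(4C)$ for $k\in K$. The Gaussian construction \cite[Appendix A.7]{BHV} embeds the underlying real Hilbert space equivariantly and isometrically in an $L^1$-space with a continuous isometric action. Applying the estimate there, we find that the orbit of $v$ has diameter at most $2d(v,Q)+\ell(Q)\le\frac12$. The vector of least norm in its closed convex hull is then invariant and non-zero.
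\end{proof}

\section{Extending actions of amenable groups.}\label{s:amen}

A topological group is \emph{amenable} if each of its continuous affine actions on a non-empty compact convex subset of a locally convex space has a fixed point. The next proof adapts the averaging argument of \cite[Proposition 2.8]{CSV}. Positive functionals replace Radon measures, so that no countability is needed.

\begin{prop}\label{average}
Let $G$ be an amenable topological group and $1\le p<\infty$. Every continuous isometric action of $G$ on a subset $X$ of a space $L^p(\Sigma,\nu)$ extends to some $L^p$-space.
\end{prop}

\begin{proof}
Let $t_x$, $x\in X$, be the coordinates on $\R^X$, and let $G$ act on functions on $\R^X$ so that $gt_x=t_{gx}$. For $q\ge1$ let $E_q$ be the vector lattice of functions
$$f=F(t_{x_1}-t_{x_0},\dots,t_{x_n}-t_{x_0}),$$
where $x_0,\dots,x_n\in X$ and $F$ is continuous and positively homogeneous of degree $q$. Such a function is bounded in absolute value by a multiple of $\sum_i|t_{x_i}-t_{x_0}|^q$.

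By homogeneity and uniform continuity on compact sets, for each $\delta>0$ there is a constant $C$ with $|F(u')-F(u)|\le\delta|u|^q+C|u'-u|^q$. Hence for each $\delta>0$ there is $C_\delta$ such that, for all $g\in G$,
\begin{equation}\label{modulus}
|gf-f|\le\delta\sum_{i=1}^n|t_{x_i}-t_{x_0}|^q+C_\delta\sum_{i=0}^n|t_{gx_i}-t_{x_i}|^q.
\end{equation}

Let $\cC$ be the set of positive linear functionals $\Lambda$ on $E_p$ such that $\Lambda(|t_x-t_y|^p)=d(x,y)^p$ for all $x,y\in X$. It is convex, $G$-invariant, and compact for pointwise convergence. It is non-empty: substitute the function $x\in L^p(\Sigma,\nu)$ for $t_x$ and integrate. By \eqref{modulus}, $\sup_{\Lambda\in\cC}|\Lambda(gf-f)|\to0$ as $g\to1$. So the action on $\cC$ is jointly continuous, and it has a fixed point $\Lambda$.

The formula $\|f\|=\Lambda(|f|^p)^{1/p}$ defines a $G$-invariant lattice seminorm on $E_1$; the usual proof of Minkowski's inequality uses only positivity. It satisfies $\|f\|^p=\|f^+\|^p+\|f^-\|^p$, and this identity passes to the separated completion $L$. By Kakutani's theorem \cite[Theorem 1.b.2]{LT}, a Banach lattice with this property is isometric to an $L^p$-space.

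Fix $x_0\in X$. The maps $f\mapsto gf+t_{gx_0}-t_{x_0}$ define an isometric action on $L$, which is continuous by \eqref{modulus} with $q=1$. The map $x\mapsto t_x-t_{x_0}$ is an equivariant isometric embedding.
\end{proof}

\section{Actions of non-amenable groups which do not extend.}\label{s:nonamen}

\subsection{Masking a system of quadratic equations.}

Consider a countable system of polynomial equations of degree at most $2$ over $\Z/2\Z$, in countably many variables $e_v$. Substitute
$$e_v=a_{v,1}+\dots+a_{v,5}$$
and expand, without collecting terms or deleting terms with coefficient $0$. An equation $\alpha$ becomes $\sum_{k\in T_\alpha}c_km_k(a)=0$. Here the sets $T_\alpha$ are finite and pairwise disjoint, $c_k\in\Z/2\Z$, and $m_k$ is a monomial of degree at most $2$, possibly the constant $1$.

Introduce further variables $b_{k,1},b_{k,2},b_{k,3}$ for each $k$. The \emph{masked system} consists of the \emph{row equations} and \emph{column equations}
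$$b_{k,1}+b_{k,2}+b_{k,3}=c_km_k(a),\qquad\qquad\sum_{k\in T_\alpha}b_{k,l}=0\quad(l=1,2,3).$$
The \emph{window} of one of these equations is the finite set of variables written in it. If $(a,b)$ solves the masked system, then summing rows shows that the corresponding $e$ solves the original one.

Conversely, a solution $e$ determines a probability measure $P_e$ on the solutions of the masked system. First choose each vector $(a_{v,j})_j$ uniformly among those with sum $e_v$, independently for different $v$. Then choose each matrix $(b_{k,l})_{k\in T_\alpha,\,l\le3}$ uniformly among the solutions of its row and column equations, independently for different $\alpha$.

Such matrices exist. Indeed, any two of the columns may be chosen to be arbitrary vectors of sum zero. The row equations determine the remaining column, and its sum is zero because $e$ satisfies $\alpha$.

\begin{lem}\label{mask}
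For any two equations of the masked system, the joint law under $P_e$ of the variables in their windows does not depend on the solution $e$.
\end{lem}

\begin{proof}
The two windows contain at most four of the variables $a_{v,j}$. So there is $j_0\le5$ such that they contain no variable $a_{v,j_0}$. There is also $l_0\le3$ such that neither equation is a column equation of index $l_0$.

The variables $a_{v,j}$ with $j\ne j_0$ are independent fair bits. Conditionally on $a$, the columns of index $l\ne l_0$ are independent uniform vectors of sum zero. So the joint law of all these variables does not depend on $e$.

Any other variable in one of the two windows is some $b_{k,l_0}$, and that window belongs to the row equation $k$. This equation expresses $b_{k,l_0}$ in terms of the variables already considered, by a formula which does not involve $e$.
\end{proof}

\subsection{Encoding a compact $G$-space.}

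For the rest of this section $G$ is locally compact, second countable and not amenable. It therefore acts continuously on a non-empty compact metric space $Z$ with no invariant Borel probability measure \cite[\S4.1]{Zim}. For each $m\ge1$ fix an ordered finite cover $\cK_m$ of $Z$ by non-empty closed sets of diameter at most $1/m$. Let $\cK$ be the disjoint union of the $\cK_m$.

To treat non-discrete groups we use an invariant random countable subset of $G$. Let $\Omega$ be the standard Borel space of infinite locally finite subsets of $G\times[0,1]$. Let $\lambda$ be the law of the Poisson process whose intensity is the product of left Haar measure and Lebesgue measure. Since $G$ is not compact, $\lambda$ is a probability measure on $\Omega$. It is invariant under left translation in the first factor.

Enumerate the points of each $\omega\in\Omega$ in a Borel way, and let $p_n(\omega)\in G$ be the first coordinate of the $n$-th point. Translation by $g$ changes the enumeration by a permutation $\beta(g,\omega)$ of $\N$. Thus $\beta$ is a Borel cocycle, and
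\begin{equation}\label{cocycle}
p_{\beta(g,\omega)n}(g\omega)=g\,p_n(\omega).
\end{equation}

To $\omega$ we associate the following system, in variables $e_{n,K}$ with $n\in\N$ and $K\in\cK$:
\begin{equation}\label{system}
1+\sum_{K\in\cK_m}e_{n,K}=0,\qquad\qquad c_\omega(n,K,n',K')\,e_{n,K}\,e_{n',K'}=0.
\end{equation}
All values of the indices are allowed. The coefficient $c_\omega(n,K,n',K')$ is $1$ if $p_n(\omega)K$ and $p_{n'}(\omega)K'$ are disjoint, and $0$ otherwise.

Each $z\in Z$ gives a solution $e(\omega,z)$: set $e_{n,K}=1$ exactly when $K$ is the first member of its cover containing $p_n(\omega)^{-1}z$.

Conversely, let $e$ be a solution. The closed sets $p_n(\omega)K$ with $e_{n,K}=1$ intersect pairwise. Fix $n$, and let $K_m$ be the first member of $\cK_m$ with $e_{n,K_m}=1$. The diameters of the sets $p_n(\omega)K_m$ tend to $0$, so these sets converge to a point $\zeta(\omega,e)$, which is a Borel function of $(\omega,e)$. It is the unique point common to all the sets $p_{n'}(\omega)K$ with $e_{n',K}=1$.

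We now mask \eqref{system}. Only the coefficients of the masked system depend on $\omega$. Its variables and equations are indexed by fixed countable sets $\mathbf V$ and $\mathbf E$, on which the permutations of $\N$ act through the indices $n,n'$. By \eqref{cocycle}, $\beta(g,\omega)$ carries the system of $\omega$ to that of $g\omega$, and $e(\omega,z)$ to $e(g\omega,gz)$. Define a Borel action of $G$ by
$$Y=\Omega\times(\Z/2\Z)^{\mathbf V},\qquad g(\omega,y)=(g\omega,\beta(g,\omega)y).$$
The set $Y_0$ of pairs $(\omega,y)$ such that $y$ solves the masked system of $\omega$ is Borel and invariant. The map $\zeta$ induces an equivariant Borel map $Y_0\to Z$. Hence
\begin{equation}\label{noinv}
Y_0\text{ carries no $G$-invariant probability measure.}
\end{equation}

For $z\in Z$ put $P_z=\int_\Omega\delta_\omega\otimes P_{e(\omega,z)}\,d\lambda(\omega)$. This probability measure is concentrated on $Y_0$. The definition of $P_e$ commutes with relabelling, so $g_*P_z=P_{gz}$. Fix $z_0\in Z$ and write $P=P_{z_0}$.

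\subsection{The space of local functions.}

For a Borel map $w:\Omega\to\mathbf E$, let $\cA_w$ be the $\sigma$-algebra of Borel subsets of $Y$ whose fibre over each $\omega$ depends only on the variables in the window of $w(\omega)$. A set or a real function is \emph{local} if it is $\cA_w$-measurable for some $w$. The group $G$ permutes the $\sigma$-algebras $\cA_w$, so it preserves locality.

Let $X_p\subset L^p(Y,P)$ be the set of classes of $p$-integrable local functions. It is the union of the subspaces $L^p(Y,\cA_w,P)$. Let $\cA\subset X_1$ be the set of classes of local sets, with the distance $P(A\sd B)$. The space $\cA$ is separable and submedian, and has diameter $1$.

\begin{lem}\label{action}
The formula $g\varphi=\varphi\circ g^{-1}$, applied to local representatives, defines a continuous isometric action of $G$ on $X_p$ and on $\cA$.
\end{lem}

\begin{proof}
Let $\varphi,\varphi'$ be local. By Lemma \ref{mask}, applied for each $\omega$, their joint law under $P_z$ does not depend on $z$. The joint law of $g\varphi,g\varphi'$ under $P$ is that of $\varphi,\varphi'$ under $P_{g^{-1}z_0}$. Therefore $\|g\varphi-g\varphi'\|_p=\|\varphi-\varphi'\|_p$. So the action is well defined on classes, and isometric.

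Fix $\varphi\in X_p$ and $\delta>0$. By Fubini's theorem, $g\mapsto\|g\varphi-\varphi'\|_p$ is Borel for each $\varphi'$. As $X_p$ is separable, there is $\varphi'$ such that $S=\{g\;;\;\|g\varphi-\varphi'\|_p<\delta\}$ has positive Haar measure. By the Steinhaus--Weil theorem, $S^{-1}S$ is a neighbourhood of $1$. Its elements move $\varphi$ by less than $2\delta$.
\end{proof}

\begin{prop}\label{noext}
There is no equivariant isometric embedding of $\cA$ in a median space with an isometric action of $G$, continuous or not.
\end{prop}

\begin{proof}
Suppose that $\iota$ is such an embedding. The points $o=\iota(\emptyset)$ and $o'=\iota(Y)$ are fixed by $G$ and are at distance $1$. So $\Theta=\ww(o|o')$, with the measure $\mu$, is a probability space on which $G$ acts preserving the measure.

Each $\iota(A)$ lies in $I(o,o')$, so $\Phi(A)=\ww(o|\iota(A))$ is a subset of $\Theta$. By (M1) and (M2),
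$$\Phi(gA)=g\Phi(A),\qquad\mu(\Phi(A))=P(A),\qquad\mu(\Phi(A)\sd\Phi(B))=P(A\sd B).$$
Hence $\mu(\Phi(A)\cap\Phi(B))=P(A\cap B)$. Thus $\one_A\mapsto\one_{\Phi(A)}$ preserves scalar products, and so it preserves every linear relation converging in $L^2$. In particular, modulo null sets, $\Phi$ preserves complements and countable disjoint unions within each $\cA_w$. Its restriction to each $\cA_w$ is therefore a Boolean $\sigma$-homomorphism modulo null sets.

Identify the Borel space $\Omega$ with $\{0,1\}^\N$, so that $Y=\{0,1\}^{\N\sqcup\mathbf V}$. For $i\in\N\sqcup\mathbf V$, the set $C_i$ where the $i$-th coordinate equals $1$ is local. Define a measurable map $\theta:\Theta\to Y$ by letting its $i$-th coordinate be $\one_{\Phi(C_i)}$. We claim that
\begin{equation}\label{pointmap}
\theta^{-1}(A)=\Phi(A)\quad\text{modulo null sets, for every local set }A.
\end{equation}
If $w$ is constant, then $\cA_w$ is generated by the sets $C_i$ that it contains. The two sides of \eqref{pointmap} are $\sigma$-homomorphisms on $\cA_w$ which agree on these generators, so they agree. For general $w$, a set $A\in\cA_w$ is the disjoint union of the sets $A\cap\{w(\omega)=u\}$, $u\in\mathbf E$. Each of these belongs both to $\cA_w$ and to the $\sigma$-algebra of the constant map $u$. This proves the claim.

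Let $P'=\theta_*\mu$. By \eqref{pointmap}, $P'$ agrees with $P$ on local sets. The set where a given masked equation holds is local and has $P$-measure $1$. There are countably many equations, so $P'(Y_0)=1$. Finally, for local sets $A_1,\dots,A_n$ and $g\in G$,
$$P'\Big(\bigcap_igA_i\Big)=\mu\Big(\bigcap_i\Phi(gA_i)\Big)=\mu\Big(g\bigcap_i\Phi(A_i)\Big)=P'\Big(\bigcap_iA_i\Big).$$
Finite intersections of local sets form a $\pi$-system generating the Borel $\sigma$-algebra. So $P'$ is $G$-invariant, contrary to \eqref{noinv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amen}]
Proposition \ref{average} shows that (1) implies (3). Its case $p=1$ shows that (1) implies (2), since submedian spaces embed in $L^1$-spaces and $L^1$-spaces are median.

Let $G$ be non-amenable. By Lemma \ref{action} and Proposition \ref{noext}, statement (2) fails, and so does (3) for $p=1$.

Let $p>1$, $p\neq2$, and suppose that $T:X_p\to L^p(\Sigma,\nu)$ is an equivariant isometric embedding. After a translation we may assume $T(0)=0$. The action on $L^p(\Sigma,\nu)$ is then linear, by the Mazur--Ulam theorem, and it fixes $u=T(\one_Y)$. Since the target is strictly convex, $T$ is linear on each subspace $L^p(Y,\cA_w,P)$.

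For $p\ne2$, two functions $f,f'$ have disjoint supports if and only if
$$\|f+f'\|_p^p+\|f-f'\|_p^p=2\|f\|_p^p+2\|f'\|_p^p,$$
see \cite{Lam}. So linear isometric embeddings preserve disjointness. It follows that the set
$$M=\{f\;;\;f\cdot(u-f)=0\}=\{u\one_B\;;\;B\subset\Sigma\text{ measurable}\}$$
is $G$-invariant and contains $T(\one_A)$ for every local set $A$. With the distance $\|f-f'\|_p^p$ it is the measure algebra of $|u|^p\nu$, hence a median space. The map $A\mapsto T(\one_A)$ then contradicts Proposition \ref{noext}.
\end{proof}

\begin{rem}
If $G$ is non-amenable and has the Haagerup property, the counterexample to (2) can be taken proper. Let $G$ act properly and continuously on a median space $N$ \cite[Theorem 1.2]{CDH}, and consider the $\ell^1$-product $\cA\times N$. Suppose that $\iota$ embeds it equivariantly and isometrically in a median space. The set $\Phi(A)=\ww(\iota(\emptyset,y)|\iota(A,y))$ does not depend on $y\in N$, because opposite sides of a rectangle are crossed by the same walls \cite[Corollary 5.9]{CDH}. The proof of Proposition \ref{noext} applies to this $\Phi$, with $\Theta=\Phi(Y)$.
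\end{rem}

\section{Kernels on free groups.}\label{s:free}

\subsection{A finite obstruction.}

Let $H$ be the free group on $a,b$, and let $\cA$ be the space constructed in Section \ref{s:nonamen} for $G=H$.

\begin{lem}\label{finite}
There are points $o_1,\dots,o_r\in\cA$, a finite set $S\subset H$ and $\varepsilon>0$ such that no median space with an isometric action of $H$ contains points $y_1,\dots,y_r$ satisfying
$$|d(y_i,sy_j)-d(o_i,so_j)|\le\varepsilon\qquad\text{for all }i,j\le r,\ s\in S.$$
\end{lem}

\begin{proof}
Let $(o_i)$ be a dense sequence in $\cA$, and let $S_n$ be the ball of radius $n$ in $H$. If the lemma fails, then for each $n$ there are a median $H$-space $M_n$ and points $y_{1,n},\dots,y_{n,n}$ satisfying the inequalities with $r=n$, $S=S_n$ and $\varepsilon=1/n$.

An ultralimit $M$ of the pointed spaces $(M_n,y_{1,n})$ is complete and median, by (M4). The inequalities show that $H$ acts on $M$ and that each sequence $(y_{i,n})_n$ defines a point $y_i\in M$. They also show that $so_i\mapsto sy_i$ is a well defined equivariant isometric map. It extends to $\cA$ by completeness, contrary to Proposition \ref{noext}.
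\end{proof}

We keep these data for the rest of the section.

\subsection{Passing to a single orbit.}

\begin{proof}[Proof of Theorem \ref{free}(1)]
The group $\Gamma$ contains a free subgroup with basis $a,b,t_1,\dots,t_r$. We identify $H$ with $\langle a,b\rangle$.

Regard the indicator functions of the sets $ho_i$ as random bits on $(Y,P)$, and add to all of them one independent fair bit, modulo $2$. This gives fair bits $\xi_{h,i}$, for $h\in H$ and $i\le r$, with
$$\Pr(\xi_{h,i}\ne\xi_{h',j})=d(o_i,h^{-1}h'o_j).$$

To each coset $\gamma H$ attach the \emph{block} $\{\gamma ht_i\;;\;h\in H,\ i\le r\}\subset\Gamma$. The elements listed are distinct. Each $x\in\Gamma$ lies in exactly $r$ blocks, those of the cosets $xt_i^{-1}H$.

Consider the bipartite incidence graph of elements and blocks. Let $x_0,\dots,x_n$ be the successive elements on a path without backtracking, with $n\ge1$. Then
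\begin{equation}\label{path}
x_{k-1}^{-1}x_k=t_{i_k}^{-1}h_kt_{j_k}\ne1,\qquad h_k\in H,\qquad j_k\ne i_{k+1}.
\end{equation}
There is no cancellation between consecutive factors, so $x_0\ne x_n$. Thus the graph is a forest.

Choose a representative $\gamma$ of each coset. We construct fair bits $(\tau_x)_{x\in\Gamma}$ such that, on each block, $(\tau_{\gamma ht_i})$ has the law of $(\xi_{h,i})$. In each component of the forest, give one element an independent fair bit and proceed outwards. When a new block is reached, exactly one of its bits is already known. Sample the others from their conditional law given that bit, using fresh randomness.

Any two fair bits $\xi,\xi'$ satisfy $\mathbb E[(-1)^{\xi'}\mid\xi]=(1-2\Pr(\xi\ne\xi'))(-1)^\xi$. Conditioning successively from the two ends of the path \eqref{path} gives
$$\mathbb E\,(-1)^{\tau_{x_0}+\tau_{x_n}}=\prod_{k=1}^n\big(1-2d(o_{i_k},h_ko_{j_k})\big).$$
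For elements of different components the expectation is $0$. Left translations preserve the forest and the data \eqref{path}. So $\psi_0(x,x')=\Pr(\tau_x\ne\tau_{x'})$ is a left invariant kernel of type $1$, and $\psi_0(t_i,st_j)=d(o_i,so_j)$ for $s\in H$.

Let $\rho$ be the word metric of a basis if $\Gamma$ is free of finite rank, and the discrete metric otherwise. Both are of type $1$. Put $\psi=\psi_0+\eta\rho$, with $\eta>0$ so small that $\eta\rho(t_i,st_j)\le\varepsilon$ for all $i,j$ and $s\in S$. As $\psi_0\le\rho$, this metric is bi-Lipschitz equivalent to $\rho$. If $\psi(g,g')=d(gy,g'y)$ for an action on a median space, then the points $y_i=t_iy$ contradict Lemma \ref{finite}.
\end{proof}

\subsection{The obstruction at large scale.}

\begin{proof}[Proof of Theorem \ref{free}(2)]
Let $D=\{0,1,2,\dots\}\times\{0,\dots,r\}$. Define $o:D\to\cA$ by $o(n,0)=\emptyset$ and $o(n,i)=o_i$ for $i\ge1$. Let $X$ be the set of maps $D\to\cA$ which differ from $o$ in finitely many places, with the $\ell^1$-distance. This space is submedian.

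Let $\Gamma$ be the free group on $a,b,u_1,\dots,u_r$. It acts isometrically on $X$ as follows. The subgroup $H$ acts on the entry in position $(0,0)$. The generator $u_i$ shifts the entries one step along the line
$$\cdots\to(1,i)\to(0,i)\to(0,0)\to(1,0)\to\cdots,$$
as in Houghton's groups. Thus $u_i^no$ is obtained from $o$ by placing $o_i$ in the positions $(0,0),\dots,(n-1,0)$.

Define a homomorphism $\delta_n:H\to\Gamma$ on the generators $s\in\{a,b\}$ by
$$\delta_n(s)=\prod_{k=0}^{n-1}u_1^ksu_1^{-k}=(su_1)^nu_1^{-n}.$$
For every $s\in H$, the element $\delta_n(s)$ acts by $s$ in each of these $n$ positions and trivially elsewhere. Hence $g=u_i^{-n}\delta_n(s)u_j^n$ satisfies $d(o,go)=n\,d(o_i,so_j)$. For $s\in S$ its word length $|g|$ is at most $Ln$, where $L=2+3\max_{s\in S}|s|$.

Choose $\eta>0$ with $\eta L+\eta(1+\eta L)<\varepsilon$, and put
$$\psi(g,g')=d(go,g'o)+\eta|g^{-1}g'|.$$
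This is a left invariant metric of type $1$, bi-Lipschitz equivalent to the word metric.

Suppose that an action on a median space $(M,d)$, a point $y$ and a constant $C$ satisfy the inequality in the statement. Let $H$ act on $(M,d/n)$ through $\delta_n$, and put $y_i=u_i^ny$. The elements $g$ above satisfy $\psi(1,g)\le n(1+\eta L)$, so
$$\Big|\frac1n\,d(y_i,\delta_n(s)y_j)-d(o_i,so_j)\Big|\le\eta L+\eta(1+\eta L)+\frac Cn\qquad(s\in S).$$
For large $n$ this contradicts Lemma \ref{finite}.
\end{proof}

\end{document}
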